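\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ntr}{tr}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\FPoi}{FPoi}
\newcommand{\EA}{\mathrm{S}^{\mathrm{EA}}}
\newcommand{\NS}{\mathrm{S}^{\mathrm{NS}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

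\title{\bfseries Dimension-Free Approximation Guarantees for\\ Quantum Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-shot channel coding, a sender transmits one of $k$ messages through a single use of a quantum channel, and the goal is to maximize the probability of correct decoding. Allowing non-signaling assistance turns this problem into a semidefinite program. Oufkir and Berta showed that entanglement-assisted codes achieve a $1-e^{-1}$ fraction of its value when the channel has a classical output. For general channels their ratio vanishes as the dimension grows, and the existence of a constant ratio was left open.

We prove that the ratio is at least $64/(9\pi^2)\simeq 0.7205$ for every quantum channel. This exceeds $1-e^{-1}$, so it improves the known guarantee even for classical channels. The constant comes from a free-probability version of the Poisson concavity ratio of Barman, Fawzi and Ferm\'e. For two messages we obtain the ratio $\frac12+\frac1\pi$ and show that it is optimal. We also give a $\frac12$-approximation for unassisted coding over classical-quantum channels, where the known ratio was inverse logarithmic.
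\end{abstract}

\section{Introduction}

Reliable transmission over a noisy channel is the basic task of information theory. In its one-shot form it is an optimization problem: given a channel $\cN$ and an integer $k$, find the largest probability $\mathrm S(\cN,k)$ of decoding a uniformly random message $m\in[k]$ after one use of $\cN$. For classical channels the approximability of this problem is known exactly. Barman and Fawzi~\cite{BF18} showed that a linear program approximates it within $1-e^{-1}$, and that doing better is NP-hard. The value of this program is the success probability $\NS(\cN,k)$ of parties who share arbitrary non-signaling correlations~\cite{Mat12}.

For a quantum channel, $\NS(\cN,k)$ is the value of a semidefinite program~\cite{LM15,WXD18}. It is a natural relaxation of the \emph{entanglement-assisted} success probability $\EA(\cN,k)$, whose definition involves shared states of unbounded dimension. Oufkir and Berta~\cite{OB25} asked whether the classical approximation result has a counterpart in this setting. They proved $\EA\geq(1-e^{-1})\NS$ for channels with a classical output, using the fact that the receiver's tests for different messages then commute. For general channels they obtained a dimension-dependent ratio, and they identified the non-commutativity of the tests as the obstacle to a constant one.

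We resolve this question by choosing encodings that make the tests \emph{freely independent}. Their sum can then be compared with a free Poisson variable, in the way that Barman, Fawzi and Ferm\'e~\cite{BFF21} compare a sum of Bernoulli variables with a Poisson variable. The free Poisson (or Marchenko--Pastur) law $\FPoi(t)$ has mean $t$. It has an atom of mass $\max\{1-t,0\}$ at zero and the density $\sqrt{4t-(u-1-t)^2}/(2\pi u)$ on $[(1-\sqrt t)^2,(1+\sqrt t)^2]$. Our guarantees are expressed through
\begin{equation}\label{eq:gamma}
\gamma(t):=\left(\frac{\E\sqrt{\FPoi(t)}}{t}\right)^2,
\qquad
\gamma:=\gamma(1)=\left(\frac{\E\sqrt{\FPoi(1)}}{\sqrt{\E\FPoi(1)}}\right)^2=\frac{64}{9\pi^2}\ .
\end{equation}

\begin{theo}\label{theo:main}
For every finite-dimensional quantum channel $\cN$ and every $k\geq2$,
\[\frac{64}{9\pi^2}\,\NS(\cN,k)\ \leq\ \EA(\cN,k)\ \leq\ \NS(\cN,k)\ .\]
For $k=2$, the constant can be replaced by $\frac12+\frac1\pi$, and by no larger number.
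\end{theo}

In particular, the value $\EA(\cN,k)$ can be approximated within a factor $0.72$ in polynomial time. We make no claim about the efficiency of the codes themselves, which use large entangled states.

\paragraph{Applications and related work}
Table~\ref{tab} compares our ratios with the earlier ones. For a general channel from $A$ to $B$, the ratio of~\cite{OB25} depends on the dimensions and on the number $v$ of distinct eigenvalues of an optimal input state. Additive guarantees are also known: $\EA(\cN,\ell)\geq\NS(\cN,k)-5\sqrt{\ell/k}$ is proved in~\cite{OB25}, and the analysis of Cheng~\cite{Che23} reduces the loss to $(\ell-1)/k$. These bounds give no constant ratio at $\ell=k$.

For classical channels, entanglement was known to help in particular examples~\cite{PLMKR11,HMSW13}. The general guarantee, however, was the ratio $1-(1-1/k)^k$ that unassisted codes already achieve~\cite{BF18}. Theorem~\ref{theo:main} improves it for every $k\geq2$. Section~\ref{sec:app} gives consequences for quantum data, for finite blocklength, and for the advantage that entanglement offers over classical channels.

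\begin{table}[!h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Channels & Assistance & Previous ratio to $\NS$ & This work\\
\hline
all & entanglement & $\big(2v\log(2ve^vk|A|^v|B|)\big)^{-1}$ \cite{OB25} & $0.7205\ldots$\\
classical output & entanglement & $1-e^{-1}\simeq0.6321$ \cite{BF18,OB25} & $0.7205\ldots$\\
all, $k=2$ & entanglement & $3/4$ for classical output \cite{HMSW13,OB25} & $0.8183\ldots$ (optimal)\\
classical input & none & inverse logarithmic \cite{FSS19} & $1/2$\\
\hline
\end{tabular}
\caption{Guarantees for one-shot coding with $k$ messages.}
\label{tab}
\end{table}

\paragraph{Remarks on the ratio $\gamma$.}
The Poisson concavity ratio of a concave function $\varphi$ is the minimum of $\E[\varphi(\Poi(x))]/\varphi(x)$ over positive integers $x$~\cite{BFF21}. For the square root, the minimum is attained at $x=1$ and its square is $0.597\ldots$, which is below $1-e^{-1}$. Replacing the Poisson law by the free one raises this number to $\gamma$. The constant $64/(9\pi^2)$ has appeared before in Montanaro's bound for distinguishing $d$ random pure states in dimension $d$~\cite{Mon07}, and in the little Grothendieck problem over the unitary group~\cite{BKS16}. For $t\leq1$, Proposition~\ref{prop:gamma} gives $\gamma(t)\geq1-t/3$, which exceeds the classical ratio $(1-e^{-t})/t$.

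\paragraph{Further guarantee without entanglement}
For channels with a classical input and a quantum output, Fawzi, Seif and Szil\'agyi~\cite{FSS19} rounded the same program to unassisted codes, losing a factor logarithmic in the size of the channel. Theorem~\ref{theo:cq} reduces the loss to a factor $2$ by a short greedy argument.

\paragraph{Proof techniques and organization}
Section~\ref{sec:algo} contains the rounding. Its plan is taken from~\cite{BFF21}: express the value of the rounded solution as a concave function of a sum of independent indicators, and then pass to the Poisson law by the convex order. Here the indicators are free projections. The relaxation only constrains the average of the receiver's test over the reference system, and freeness makes this one constraint determine all the joint moments of the tests. The dimension therefore disappears from the analysis. We also use several known tools: embezzling states~\cite{vDH03} to flatten the input, as in Anshu and Jain~\cite{AJ22}; random unitary encodings, as in~\cite{BSST02,OB25}; and the pretty good measurement~\cite{HW94}, bounded as in~\cite{Mon07}.

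Section~\ref{sec:tight} proves optimality for two messages. The channel is built from perfect matchings without short cycles, which play the role of the partitioning systems of~\cite{Fei98,BFF21}. The main difficulty is that the two messages may use the same channel inputs in non-commuting ways. A variational argument on the infinite tree shows that this brings no gain.

\section{Approximation Algorithm for Entanglement-Assisted Coding}
\label{sec:algo}

Fix a channel $\cN$ from $A$ to $B$. An entanglement-assisted code with $\ell$ messages consists of a finite-dimensional state shared by Alice and Bob, an encoding channel from Alice's share to $A$ for each message, and a measurement by Bob on $B$ and his share. The supremum of the average success probability is $\EA(\cN,\ell)$. We allow measurement operators to sum to less than the identity, since completing them can only help. We write $\Tr$ for the trace and $\ntr$ for the normalized trace. Let $R$ be a copy of $A$ and let $J=\sum_{i,j}\ket i\bra j\otimes\cN(\ket i\bra j)$.

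\begin{defi}[Relaxed program]\label{defi:sdp}
\[
\begin{aligned}
&\text{maximize}&&\Tr(\Lambda J)\\
&\text{subject to}&&0\leq\Lambda\leq\rho\otimes I_B,\qquad \Tr_R\Lambda=I_B/k,\qquad \rho\text{ is a state on }R\ .
\end{aligned}
\]
\end{defi}

The optimal value is $\NS(\cN,k)$; see~\cite{LM15,WXD18} and~\cite[Section 2.2]{OB25}. Shared entanglement is non-signaling, so $\EA(\cN,k)\leq\NS(\cN,k)$. The algorithm solves the program and outputs $\gamma$ times its value.

We recall the facts about free probability that we need~\cite{NS06}. Let $\tau$ be a faithful tracial state on a $C^*$-algebra. Self-adjoint elements $\xi_1,\ldots,\xi_\ell$ are \emph{free} if $\tau(y_1\cdots y_r)=0$ whenever each $y_j$ is a polynomial in $\xi_{i_j}$ with $\tau(y_j)=0$ and the sequence $i_1,\ldots,i_r$ is \emph{alternating}, meaning that consecutive indices differ. Free families with any prescribed compactly supported laws exist, and these laws determine their joint moments. A sum of free elements with laws $\FPoi(x_i)$ has law $\FPoi(\sum_ix_i)$.

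\begin{prop}[Voiculescu~\cite{Voi98}; see also {\cite[Lecture 23]{NS06}}]\label{prop:voi}
Fix an alternating sequence $i_1,\ldots,i_r$. Let $U_1,\ldots,U_\ell$ be independent Haar-random unitaries, and let $X_1,\ldots,X_r$ be deterministic traceless matrices whose norms stay bounded as the dimension tends to infinity. Then $\E\ntr\big(U_{i_1}X_1U_{i_1}^\dagger\cdots U_{i_r}X_rU_{i_r}^\dagger\big)\to0$.
\end{prop}

This is usually stated for matrices $X_j$ that have a joint limit distribution. The form above follows by passing to subsequences.

Let $p_1,\ldots,p_\ell$ be free projections of trace $1/k$, generating a unital $C^*$-algebra $\cA$. The optimal probability of distinguishing the states with densities $kp_1,\ldots,kp_\ell$ is
\begin{equation}\label{eq:alpha}
\alpha(\ell,k):=\sup\Big\{\frac k\ell\sum_{m=1}^\ell\tau(\lambda_mp_m)\ :\ \lambda_m\in\cA,\ \lambda_m\geq0,\ \sum_m\lambda_m=1\Big\}\ \leq\ \frac k\ell\ .
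\end{equation}
An \emph{alternating word} is a product of the elements $q_i:=p_i-\tau(p_i)$ along an alternating sequence. Using only the relations $p_i^2=p_i$, every polynomial in the $p_i$ can be written as a linear combination of $1$ and alternating words.

\paragraph{Rounding}
We first reduce to a maximally mixed input. Proposition~\ref{prop:flat} provides a channel $\cM$ from $A'$ to $B'$ that can be simulated by one use of $\cN$ and shared entanglement. It also provides an operator $0\leq T\leq I$ on $R'B'$, where $R'$ is a copy of $A'$, such that
\begin{equation}\label{eq:test}
\ntr_{R'}T=I_{B'}/k\qquad\text{and}\qquad s':=\Tr(T\omega)\text{ is arbitrarily close to }\NS(\cN,k)\ .
\end{equation}
Here $\omega=(\id\otimes\cM)(\Phi)$ and $\Phi$ is maximally entangled. For a large integer $n$, put $R_n=\C^n\otimes R'$ and define on $R_nB'$ the projection and the state
\[P=\sum_{j=1}^n\proj j\otimes\mathbf 1\{T\geq j/n\},\qquad\omega^{(n)}=\frac{I_n}n\otimes\omega\ .\]
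The average of $\mathbf 1\{T\geq j/n\}$ over $j$ is within $1/n$ of $T$ in norm. Hence
\begin{equation}\label{eq:P}
\|\ntr_{R_n}P-I_{B'}/k\|\leq1/n,\qquad|\Tr(P\omega^{(n)})-s'|\leq1/n\ .
\end{equation}

Draw independent Haar-random unitaries $U_1,\ldots,U_\ell$ on $R_n$. The parties share a maximally entangled state between $\C^n\otimes A'$ and $R_n$. To send $m$, Alice applies $U_m^{\mathsf T}$, discards $\C^n$ and feeds $A'$ to $\cM$. Bob then holds $\omega_m:=U_m\omega^{(n)}U_m^\dagger$. He decodes with a nearly optimal measurement for~\eqref{eq:alpha}, in which each $p_i$ is replaced by $P_i:=U_iPU_i^\dagger$.

\begin{theo}\label{theo:round}
Let $k\geq2$ and $\ell\geq1$, and write $s=\NS(\cN,k)$ and $\alpha=\alpha(\ell,k)$. Then
\[\EA(\cN,\ell)\ \geq\ \alpha s+(1-s)\,\frac{k/\ell-\alpha}{k-1}\ \geq\ \alpha s\ \geq\ \gamma(\ell/k)\,s\ .\]
Moreover $\alpha(2,2)=\frac12+\frac1\pi$, so that $\EA(\cN,2)-\frac12\geq\frac2\pi\big(\NS(\cN,2)-\frac12\big)$.
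\end{theo}

The proof rests on two lemmas. The first identifies the limit of Bob's decoding problem.

\begin{lem}\label{lem:limit}
Let $d_m=ks'p_m+\frac{k(1-s')}{k-1}(1-p_m)$. For every non-commutative polynomial $w$ and every $m\in[\ell]$,
\[\lim_{n\to\infty}\E\Tr\big(\omega_m\,w(P_1,\ldots,P_\ell)\big)=\tau\big(d_m\,w(p_1,\ldots,p_\ell)\big)\ .\]
\end{lem}

\begin{proof}
Both families consist of projections, so it is enough to treat $w=1$ and the alternating words. For $w=1$ both sides equal $1$. For $w=q_m$ both equal $s'-1/k$, by~\eqref{eq:P}. Every other alternating word contains a letter different from $m$, and we show that both sides then vanish.

Let $Q=P-I\otimes\ntr_{R_n}P$ and $Q_i=U_iQU_i^\dagger$. By~\eqref{eq:P}, replacing each $P_i-1/k$ by $Q_i$ changes the expectation by $O(1/n)$. The operator $\Omega=|R_n||B'|\,\omega^{(n)}$ has norm at most $|R'||B'|$, which does not depend on $n$. If the word starts or ends with the letter $m$, we attach that factor to $\omega_m$ by cyclicity of the trace. The expectation becomes
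\[\E\ntr\big(U_mYU_m^\dagger\,Q_{i_1}\cdots Q_{i_r}\big),\qquad Y\in\{\Omega,\ Q\Omega,\ \Omega Q,\ Q\Omega Q\}\ ,\]
where $r\geq1$ and $m,i_1,\ldots,i_r$ is alternating.

Expand the trace over $B'$ in a basis. This gives a fixed number of terms of the same shape, in which $Y$ and $Q$ are replaced by their blocks $\bra bY\ket{b'}$ and $\bra bQ\ket{b'}$ acting on $R_n$. The blocks of $Q$ are traceless by construction. Split each block of $Y$ into a multiple of the identity and a traceless part. Proposition~\ref{prop:voi} applies to every resulting term, so the limit is zero.

On the right-hand side, the same use of cyclicity gives $\tau(y\,q_{i_1}\cdots q_{i_r})$, where $y$ is a polynomial in $p_m$. Writing $y=\tau(y)+(y-\tau(y))$ shows that this vanishes by freeness.
\end{proof}

The second lemma is the free counterpart of the convex order lemma in~\cite{BFF21}.

\begin{lem}\label{lem:cx}
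Let $p_1,\ldots,p_\ell$ be free projections with traces $x_i\in(0,1]$, and let $\varphi$ be continuous and concave on $\mathbb R_+$. Then
\[\tau\Big(\varphi\Big(\sum_ip_i\Big)\Big)\ \geq\ \E\Big[\varphi\Big(\FPoi\Big(\sum_ix_i\Big)\Big)\Big]\ .\]
\end{lem}

\begin{proof}
Take free elements $\xi_i$ with laws $\FPoi(x_i)$ in a tracial von Neumann algebra. Their support projections are free and have traces $x_i$, so we may take them to be the $p_i$. The element $e_i=\xi_i-p_i$ satisfies $\tau(e_i)=0$ and $e_iq_i=q_ie_i=(1-x_i)e_i$. For an alternating word $w$, a first or last letter $q_i$ can therefore be absorbed into $e_i$, and freeness gives $\tau(e_iw)=0$. With $\xi=\sum_i\xi_i$ and $\Sigma=\sum_ip_i$, it follows that $\tau(\xi\Sigma^j)=\tau(\Sigma^{j+1})$ for all $j\geq0$.

Left multiplication by $\xi$ and right multiplication by $\Sigma$ are commuting self-adjoint operators on $L^2(\tau)$. Let $(Y,Z)$ be distributed according to their joint spectral measure at the vector $1$. Then $Y\sim\FPoi(\sum_ix_i)$, the variable $Z$ has the law of $\Sigma$, and $\E[YZ^j]=\E[Z^{j+1}]$ for all $j$. Both variables are bounded, so $\E[Y\mid Z]=Z$. Jensen's inequality gives $\E\varphi(Y)\leq\E\varphi(Z)$.
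\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:round}]
Let $(\lambda_m)$ be feasible in~\eqref{eq:alpha}, with value $\alpha'$. By Proposition~\ref{prop:poly}, there are polynomials $D_m$ such that $D_m(p_1,\ldots,p_\ell)$ is arbitrarily close to $\lambda_m$ and the operators $D_m(P_1,\ldots,P_\ell)$ always form a measurement. Bob uses this measurement. Some choice of the unitaries does at least as well as the average, so Lemma~\ref{lem:limit} gives
\[\EA(\cN,\ell)\geq\EA(\cM,\ell)\geq\frac1\ell\sum_m\tau(d_m\lambda_m)=\alpha's'+(1-s')\,\frac{k/\ell-\alpha'}{k-1}\ .\]
Letting $\alpha'\to\alpha$ and $s'\to s$ proves the first inequality. The second follows from $\alpha\leq k/\ell$.

For the third, let $\Sigma=\sum_mp_m$ and $h=(\Sigma+\delta)^{-1/2}$ with $\delta>0$. The operators $hp_mh$ sum to at most $1$. Two applications of the Cauchy--Schwarz inequality give
\[\alpha\geq\frac k\ell\sum_m\tau\big((p_mhp_m)^2\big)\geq\frac k\ell\sum_m\frac{\tau(p_mh)^2}{\tau(p_m)}\geq\Big(\frac k\ell\,\tau(\Sigma h)\Big)^2\ .\]
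As $\delta\to0$, the term $\tau(\Sigma h)$ tends to $\tau(\sqrt\Sigma)$. By Lemma~\ref{lem:cx}, this is at least $\E\sqrt{\FPoi(\ell/k)}$. Hence $\alpha\geq\gamma(\ell/k)$.

Finally let $k=\ell=2$. The objective in~\eqref{eq:alpha} equals $\frac12+\tau(\lambda_1(p_1-p_2))$, and its supremum is $\frac12+\frac12\tau|p_1-p_2|$. The element $2(p_1-p_2)=(2p_1-1)+(1-2p_2)$ is a sum of two free traceless involutions. Its moments count closed walks on $\mathbb Z$, so it has the law of $2\cos\theta$ with $\theta$ uniform. Since $\E|2\cos\theta|=4/\pi$, we get $\alpha(2,2)=\frac12+\frac1\pi$.
\end{proof}

\subsection{Unassisted Codes for Classical-Quantum Channels}

A classical-quantum channel reads a symbol $x$ and outputs a state $\rho_x$, so that $J=\sum_x\proj x\otimes\rho_x$. For such channels a constant ratio does not require entanglement. We use a sequential decoder (compare~\cite{Wil13,OB25}) whose tests are applied with reduced strength.

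\begin{theo}\label{theo:cq}
Every classical-quantum channel satisfies $\mathrm S(\cN,\ell)\geq\frac k{k+\ell-1}\NS(\cN,k)$ for $k\geq2$ and $\ell\geq1$. Given an optimal solution of the relaxed program, such a code can be found deterministically with a number of arithmetic operations polynomial in $\ell$ and the size of the channel.
\end{theo}

\begin{proof}
Let $(\rho,\Lambda)$ be optimal, with value $s$. Draw $x$ with probability $\bra x\rho\ket x$ and put $E_x=\bra x\Lambda\ket x/\bra x\rho\ket x$. Then $0\leq E_x\leq I$, $\E E_x=I/k$ and $\E\Tr(E_x\rho_x)=s$.

We construct inputs $x_1,\ldots,x_j$ and a measurement $D_1,\ldots,D_j$ with $\sum_m\Tr(D_m\rho_{x_m})\geq sjk/(k+j-1)$, starting from $j=0$. To add a message, set $\theta=k/(k+j)$ and $K_x=I-\theta E_x$. Replace each $D_m$ by $K_xD_mK_x$, and append the input $x$ with the operator $I-K_x^2\geq(2\theta-\theta^2)E_x$. The result is again a measurement. From $\E[(K_x-\E K_x)D_m(K_x-\E K_x)]\geq0$ we get $\E[K_xD_mK_x]\geq(1-\theta/k)^2D_m$. The expected value of the new sum is thus at least
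\[\Big(\frac{k+j-1}{k+j}\Big)^2\frac{sjk}{k+j-1}+\frac{k(k+2j)}{(k+j)^2}\,s=\frac{s(j+1)k}{k+j}\ .\]
We keep the best $x$. After $\ell$ steps, dividing by $\ell$ gives the claim.
\end{proof}

\section{Tightness of the Ratio for Two Messages}
\label{sec:tight}

The following result, together with Theorem~\ref{theo:round}, completes the proof of Theorem~\ref{theo:main}.

\begin{theo}\label{theo:tight}
For every $\eps>0$ there is a classical-quantum channel $\cN$ with $\NS(\cN,2)\geq1-\eps$ and $\EA(\cN,2)\leq\frac12+\frac1\pi+\eps$.
\end{theo}

\subsection{Partitioning System}

\begin{defi}
An \emph{$(N,r)$-partitioning system} is a finite group $\mathcal G$ with involutions $g_1,\ldots,g_N$ such that $g_{x_1}\cdots g_{x_j}\neq1$ for every alternating sequence of length $1\leq j\leq r$.
\end{defi}

Each $g_x$ partitions $\mathcal G$ into the pairs $\{g,g_xg\}$. Such systems exist for all $N$ and $r$. Let $\Gamma_N$ be the free product of $N$ copies of $\mathbb Z_2$. Let each generator act on the reduced words of length at most $r$ by left multiplication, fixing a word when the product would be too long. These permutations are involutions, and an alternating product of between $1$ and $r$ of them moves the empty word. We take $\mathcal G$ to be the group they generate.

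Write $u_x$ for left multiplication by $g_x$ on $\C^{\mathcal G}$. Write $\bar u_x$ for the corresponding operator on $\ell^2(\Gamma_N)$, with the trace $\tau(y)=\langle\delta_1,y\delta_1\rangle$. The moments of $(u_x)$ under $\ntr$ agree up to degree $r$ with those of $(\bar u_x)$ under $\tau$. We use $\T$ for both $\Tr\otimes\ntr$ and $\Tr\otimes\tau$. The main estimate concerns the infinite group.

\begin{prop}\label{prop:tree}
If $a_x,b_x$ are positive semidefinite matrices with $\sum_xa_x=\sum_xb_x=\sigma$, then
\[\T\Big|\sum_{x=1}^N(a_x-b_x)\otimes\bar u_x\Big|\ \leq\ \frac4\pi\Tr\sigma\ .\]
\end{prop}

We prove it in Appendix~\ref{app:tree}.

\subsection{The Construction}

We now prove Theorem~\ref{theo:tight}. Choose the parameters in the following order:
\begin{itemize}
\item $L=(4/\eps)^2$ and $\delta=\eps e^{-L}/2$;
\item a real polynomial $f$, of some degree $r\geq2$, with $\big|f(y)-|y|\big|\leq\delta$ on $[-2,2]$;
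\item a large integer $N$ and an $(N,r)$-partitioning system.
\end{itemize}
The channel maps $x\in[N]$ to the state $\rho_x=(I+u_x)/|\mathcal G|$.

\subsubsection{Completeness}
Let $u=\frac1N\sum_xu_x$, so that $\ntr u^2=1/N$. Put $\eta=N^{-1/3}$ and $\Pi=\mathbf 1\{|u|\leq\eta\}$. Chebyshev's inequality gives $\ntr(I-\Pi)\leq\eta$. The operators $y_x=\Pi(u_x-u)\Pi/(1+\eta)$ are Hermitian contractions that sum to zero. Hence $\rho=I/N$ and $\Lambda=\frac1{2N}\sum_x\proj x\otimes(I+y_x)$ are feasible in Definition~\ref{defi:sdp} for $k=2$. Since $\ntr(\Pi u_x\Pi u_x)\geq1-2\eta$ and $\ntr(\Pi u\Pi u)\leq\eta^2$, their value is
\[\frac12+\frac1{2N}\sum_x\ntr(y_xu_x)\ \geq\ \frac12+\frac{1-2\eta-\eta^2}{2(1+\eta)}\ .\]
This is at least $1-\eps$ when $N$ is large.

\subsubsection{Soundness}
Fix any entanglement-assisted code. Let $a_x$ and $b_x$ be the unnormalized states of Bob's share when the channel reads $x$ and the message is $1$ or $2$, respectively. Both families sum to Bob's marginal $\sigma$, which we may assume to be invertible. The optimal success probability with this encoder is
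\[\frac12+\frac14\Tr\Big|\sum_x(a_x-b_x)\otimes\rho_x\Big|=\frac12+\frac14\T|X|,\qquad X:=\sum_x(a_x-b_x)\otimes u_x\ .\]
It suffices to show that $\T|X|\leq4/\pi+2\eps$.

We first cut the spectrum of $\sigma$ into windows. Since $\pm X\leq2\sigma\otimes I$, we have $X=\sigma^{1/2}Y\sigma^{1/2}$ with $\|Y\|\leq2$. Write $\sigma=\sum_i\sigma_i\proj i$ and $Y_{ij}=\bra iY\ket j$. Assign $i$ to the window $\lfloor\zeta+(\ln\sigma_i)/L\rfloor$, where $\zeta$ is uniform in $[0,1]$. Let $V$ be the sum of $\ket i\bra j\otimes Y_{ij}$ over the pairs with $\sigma_i>\sigma_j$ that lie in different windows. Such a pair is separated with probability at most $\ln(\sigma_i/\sigma_j)/L\leq\sigma_i/(L\sigma_j)$. Therefore
\[\E\,\T(V\sigma V^\dagger)\leq\frac1L\sum_i\sigma_i\sum_j\ntr(Y_{ij}Y_{ij}^\dagger)\leq\frac4L\ .\]
Fix a shift $\zeta$ for which $\T(V\sigma V^\dagger)\leq4/L$. By Cauchy--Schwarz, $\T|\sigma^{1/2}V\sigma^{1/2}|\leq2/\sqrt L$. Let $\Pi$ range over the projections onto the nonempty windows. Then $X=\sum_\Pi\Pi X\Pi+\sigma^{1/2}(V+V^\dagger)\sigma^{1/2}$, so
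\[\T|X|\leq\sum_\Pi\T|\Pi X\Pi|+\eps\ .\]

Now fix a window and work on the range of $\Pi$. Put $\beta=\|\Pi\sigma\|$, so that $\beta\Tr\Pi\leq e^L\Tr(\Pi\sigma)$. Let $\bar X$ be obtained from $X$ by replacing each $u_x$ with $\bar u_x$. Both $\Pi X\Pi/\beta$ and $\Pi\bar X\Pi/\beta$ have norm at most $2$, and $\T f(\cdot)$ takes the same value on them because $f$ has degree $r$. Applying Proposition~\ref{prop:tree} to $\Pi a_x\Pi$ and $\Pi b_x\Pi$, we get
\[\T|\Pi X\Pi|\leq\T|\Pi\bar X\Pi|+2\delta\beta\Tr\Pi\leq\Big(\frac4\pi+\eps\Big)\Tr(\Pi\sigma)\ .\]
Summing over the windows gives $\T|X|\leq4/\pi+2\eps$, which proves Theorem~\ref{theo:tight}.\qed

\section{Applications}
\label{sec:app}

\subsection{Transmission of Quantum Data}
When entanglement is free, teleportation and superdense coding convert between codes of channel fidelity $F$ for a $d$-dimensional system and codes of success probability $F$ for $d^2$ messages~\cite{LM15}. This holds for both entanglement-assisted and non-signaling codes. Theorem~\ref{theo:main} therefore shows that the optimal entanglement-assisted channel fidelity is at least $\gamma$ times the non-signaling one, for every channel and every $d$.

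\subsection{Finite Blocklength}
The meta-converse $\mathrm S^{\mathrm{MC}}$ of Matthews and Wehner~\cite{MW14} is obtained by relaxing the equality in Definition~\ref{defi:sdp} to $\Tr_R\Lambda\leq I_B/k$. It satisfies $\mathrm S^{\mathrm{MC}}\geq\NS\geq(1-1/k)\mathrm S^{\mathrm{MC}}$~\cite{OB25}. Hence, for all $n$ and $k$,
\[\gamma\Big(1-\frac1k\Big)\mathrm S^{\mathrm{MC}}(\cN^{\otimes n},k)\ \leq\ \EA(\cN^{\otimes n},k)\ \leq\ \mathrm S^{\mathrm{MC}}(\cN^{\otimes n},k)\ .\]
The corresponding bound in~\cite{OB25} loses a factor polynomial in $n$. That identifies the exponential decay rate above capacity, whereas the bound here identifies the success probability itself up to a constant. With fewer messages, Theorem~\ref{theo:round} and Proposition~\ref{prop:gamma} give $\EA(\cN,\ell)\geq(1-\frac\ell{3k})\NS(\cN,k)$ for all $\ell\leq k$.

\subsection{The Advantage of Entanglement over Classical Channels}
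Let $k$ divide $N$, and consider the channel that maps $x\in[N]$ to a uniformly random subset of size $N/k$ containing $x$ (compare~\cite{BF18}). Testing whether the subset contains $x$ shows that $\NS(\cN,k)=1$. An optimal unassisted code succeeds with the probability that a random subset of size $N/k$ meets $k$ fixed inputs, and this tends to $1-(1-1/k)^k$ as $N\to\infty$. By Theorem~\ref{theo:main}, entanglement increases the success probability by a factor of at least $\gamma/(1-e^{-1})-o(1)\simeq1.1398$ when $N\to\infty$ and then $k\to\infty$.

For $k=2$ and $N\to\infty$, the advantage over a random guess grows by a factor of at least $4/\pi-o(1)\simeq1.273$. By comparison, quantum devices with binary inputs and outputs give at most $\frac12+\frac1{\sqrt2}\simeq1.207$ on any classical channel~\cite{HMSW13}.

\section*{Conclusion}
The non-signaling program approximates entanglement-assisted coding within $64/(9\pi^2)$ for every quantum channel, and for two messages its worst-case ratio is exactly $\frac12+\frac1\pi$.

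Two constants remain undetermined. The best ratio valid for all $k$ lies between $0.7205$ and $0.8184$; we expect the lower value $\gamma$ to be the correct one, but have not proved it. For unassisted classical-quantum coding, the best ratio lies between $\frac12$ and the classical value $1-e^{-1}$. It would also be interesting to reach the ratio $\gamma$ with codes that can be constructed in polynomial time.

\appendix

\section{General properties}

\begin{prop}\label{prop:flat}
There are a channel $\cM$, which can be simulated by one use of $\cN$ and shared entanglement, and an operator $0\leq T\leq I$ that satisfy~\eqref{eq:test}.
\end{prop}

\begin{proof}
Let $(\rho_0,\Lambda_0)$ be optimal in Definition~\ref{defi:sdp}, and let $\eps\in(0,1)$. Choose a state $\rho\geq(1-\eps)\rho_0$ with positive rational eigenvalues, and set
\[\Lambda=(1-\eps)\Lambda_0+\big(\rho-(1-\eps)\rho_0\big)\otimes I/k\ .\]
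The pair $(\rho,\Lambda)$ is feasible and its value is within $\eps$ of the optimum. Write $\rho=\sum_a(n_a/D)\proj a$ with positive integers $n_a$ summing to $D$. Put $T_0=\rho^{-1/2}\Lambda\rho^{-1/2}$ and $\ket\psi=\sum_a\sqrt{n_a/D}\,\ket a\ket{\bar a}$, where $\ket{\bar a}$ is the complex conjugate of $\ket a$. Then
\[0\leq T_0\leq I,\qquad\sum_a\frac{n_a}D\bra aT_0\ket a=\frac Ik,\qquad\Tr\big(T_0\,(\id\otimes\cN)(\psi)\big)=\Tr(\Lambda J)\ .\]

Let $R'$ and $A'$ have the basis $\ket{a,e}$ with $0\leq e<n_a$, so that their dimension is $D$. The parties share two counters in the state $\ket\mu=H_K^{-1/2}\sum_{j=1}^Kj^{-1/2}\ket j\ket j$, where $H_K=\sum_{j\leq K}1/j$. Define isometries for Bob and for Alice by
\[W\ket{a,e}\ket j=\ket a\ket{jn_a+e},\qquad\bar W\ket{a,e}\ket j=\ket{\bar a}\ket{jn_a+e}\ .\]
In the channel $\cM$, Alice applies $\bar W$ to the input $A'$ and her counter, discards the counter, and sends $A$ through $\cN$. The output $B'$ consists of $B$ and Bob's counter. Let $T=W^\dagger(T_0\otimes I)W$. For fixed $(a,e)$ the map $j\mapsto jn_a+e$ is injective, so $\bra{a,e}T\ket{a,e}=\bra aT_0\ket a\otimes I$. Averaging over $(a,e)$ gives $\ntr_{R'}T=I_{B'}/k$ exactly.

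The vector $(W\otimes\bar W)\ket\Phi\ket\mu$ has nonnegative coefficients. For $n_a\leq i\leq K$, its coefficient on $\ket a\ket{\bar a}\ket i\ket i$ is
\[\big(DH_K\lfloor i/n_a\rfloor\big)^{-1/2}\ \geq\ \big(n_a/(DH_K\,i)\big)^{1/2}\ ,\]
and the right-hand side is the corresponding coefficient of $\ket\psi\ket\mu$. The inner product of the two vectors is thus at least $1-H_D/H_K$. It follows that $\Tr(T\omega)\to\Tr(\Lambda J)$ as $K\to\infty$.
\end{proof}

\begin{prop}\label{prop:poly}
Let $(\lambda_m)$ be feasible in~\eqref{eq:alpha} and let $\eps>0$. There are polynomials $D_m$ with $\|D_m(p_1,\ldots,p_\ell)-\lambda_m\|\leq\eps$ whose values at any $\ell$ projections are positive and sum to at most $I$.
\end{prop}

\begin{proof}
Choose polynomials $y_m$ whose values at $(p_i)$ are close to $\sqrt{\lambda_m}$, and put $y=\sum_my_m^\dagger y_m$. Let $C$ bound the norm of $y$ at all tuples of projections. Choose a real polynomial $h$ with $0\leq h(u)\leq\min\{1,u^{-1/2}\}$ on $[0,C]$ that is uniformly close to this upper bound. Set $D_m=h(y)y_m^\dagger y_mh(y)$. At any tuple of projections, these are positive and sum to $yh(y)^2\leq I$. At $(p_i)$, the element $y$ is close to $1$, and so is $h(y)$.
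\end{proof}

\section{Calculations of $\gamma(t)$}

\begin{prop}\label{prop:gamma}
We have $\gamma(1)=64/(9\pi^2)$, and $\gamma(t)\geq1-t/3>(1-e^{-t})/t$ for $0<t\leq1$.
\end{prop}

\begin{proof}
First, $\E\sqrt{\FPoi(1)}=\frac1{2\pi}\int_0^4\sqrt{4-u}\,du=\frac8{3\pi}$. For $t<1$, substitute $u=|1+\sqrt te^{i\theta}|^2$ and expand $(1+z)^{-1/2}=\sum_jb_jz^j$. This gives
\[\sqrt{\gamma(t)}=\frac1\pi\int_0^\pi\frac{1-\cos2\theta}{|1+\sqrt te^{i\theta}|}\,d\theta=1+\sum_{j\geq1}(b_j^2-b_{j-1}b_{j+1})\,t^j\ .\]
The integrand is at most $2$, so the integral is continuous at $t=1$. The ratios $-b_{j+1}/b_j=\frac{2j+1}{2j+2}$ increase, so every coefficient in the sum is negative. Hence $\sqrt{\gamma(t)}$ is concave and lies above its chord $1-(1-\frac8{3\pi})t\geq1-t/6$. Squaring gives $\gamma(t)\geq1-t/3$. The function $(1-e^{-t})/t$ is convex, so it lies below its chord $1-t/e$.
\end{proof}

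\section{Proof of Proposition~\ref{prop:tree}}
\label{app:tree}

For a finite family $h=(h_x)$ of Hermitian $n\times n$ matrices, let $X(h)=\sum_xh_x\otimes\bar u_x$, with one generator for each member of the family. Put $c_x=a_x-b_x$, and write $(a,b)$ for the family formed by all $2N$ matrices $a_x$ and $b_x$. We prove that
\begin{equation}\label{eq:two}
\T|X(c)|\ \leq\ \T|X(a,b)|\ \leq\ \frac4\pi\Tr\sigma\ .
\end{equation}
The first inequality says that giving the two messages separate inputs can only help.

\paragraph{Separate inputs.}
By Naimark's theorem, there are projective measurements $(A_x)$ and $(B_x)$ on $\C^n\otimes\C^N$ and an isometry $V$ with $a_x=\sigma^{1/2}V^\dagger A_xV\sigma^{1/2}$ and $b_x=\sigma^{1/2}V^\dagger B_xV\sigma^{1/2}$. One isometry suffices because any two isometries between the same finite-dimensional spaces differ by a unitary. The operators $U=\sum_xA_x\otimes\bar u_x$ and $U'=\sum_xB_x\otimes\bar u_{N+x}$ are self-adjoint involutions, and $\id\otimes\tau$ vanishes on all their alternating products. So $(\id\otimes\tau)((U+U')^j)=\E(2\cos\theta)^j\cdot I$ for all $j$, and hence $(\id\otimes\tau)|U+U'|=\frac4\pi I$. Since
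\[\pm X(a,b)\leq\sigma^{1/2}V^\dagger|U+U'|V\sigma^{1/2}\ ,\]
the second inequality in~\eqref{eq:two} follows.

\paragraph{Resolvents on the tree.}
For $z>0$ define $F_z(h)=\frac12\T\ln(1+X(h)^2/z^2)$. From $\int_0^\infty\ln(1+y^2/z^2)\,dz=\pi|y|$ we get $\int_0^\infty F_z(h)\,dz=\frac\pi2\T|X(h)|$. It is therefore enough to show that $F_z(c)\leq F_z(a,b)$ for every $z$.

The operator $X=X(h)$ lives on the Cayley tree. Every vertex has one edge of each color $x$, carrying the matrix $h_x$. Let $G$ be the diagonal block of $(z+iX)^{-1}$ at the root. Let $G_x$ be the same block after the edge of color $x$ at the root is deleted. Trees are bipartite, so odd functions of $X$ have zero diagonal blocks. Thus $G$ is the root block of $z(z^2+X^2)^{-1}$ and is positive definite, and the same reasoning applies to $G_x$. Schur complements give the standard recursion (see, for example,~\cite{ABS20})
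\begin{equation}\label{eq:cav}
G^{-1}=z+\sum_xh_xG_xh_x,\qquad G_x^{-1}=z+\sum_{x'\neq x}h_{x'}G_{x'}h_{x'}\ .
\end{equation}
They also show that the block of $(z+iX)^{-1}$ between the root and its neighbor of color $x$ is $-iGh_xG_x$. The corresponding block of $X(z^2+X^2)^{-1}$ is then $Gh_xG_x$. It is Hermitian, because a color-preserving automorphism exchanges the two vertices. Differentiating under the trace gives
\begin{equation}\label{eq:der}
\nabla_{h_x}F_z=Gh_xG_x=G_xh_xG,\qquad\partial_zF_z=\Tr G-n/z\in[-n/z,0]\ .
\end{equation}

The second system in~\eqref{eq:cav} has only one positive definite solution. Given two solutions, let $\kappa\geq1$ be the least number with $G_x\leq\kappa G'_x$ and $G'_x\leq\kappa G_x$ for all $x$. The equations give $G_x^{-1}\leq\kappa(G'_x)^{-1}-(\kappa-1)z$, and the same with the two solutions exchanged. If $\kappa>1$, all the inequalities that define $\kappa$ are therefore strict, which contradicts its minimality.

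\paragraph{An optimal decomposition.}
Let $\mathcal D$ be the set of families $(a',b')$ of positive semidefinite matrices with $a'_x-b'_x=c_x$ for all $x$.

\begin{lem}\label{lem:min}
For each $z>0$, the function $F_z$ attains its minimum on $\mathcal D$. At any minimizer, the root block $G$ equals that of the family $c$.
\end{lem}

\begin{proof}
For $h\neq0$, the value $F_z(\lambda h)$ increases to infinity with $\lambda$. By continuity and compactness, this is uniform over the unit sphere. Since $\mathcal D$ is closed, a minimizer exists.

Fix a minimizer and an index $x$. Within this proof, write $a,b$ for its two matrices at $x$, and $G_a,G_b$ for the corresponding blocks in~\eqref{eq:cav}. For any matrix $\Theta$ and real $\eps$, add
\[\eps\,(a\Theta b+b\Theta^\dagger a)+\eps^2\,(b\Theta^\dagger a\Theta b+a\Theta b\Theta^\dagger a)\]
to both $a$ and $b$. The new matrices dominate $(I+\eps\Theta b)^\dagger a(I+\eps\Theta b)$ and $(I+\eps a\Theta)b(I+\eps a\Theta)^\dagger$, respectively, so the family stays in $\mathcal D$. The derivative of $F_z$ at $\eps=0$ must then vanish for every $\Theta$. By~\eqref{eq:der}, this means that
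\[a\,(G_aaG+GbG_b)\,b=0\ .\]
Put $K=\sqrt aG\sqrt b$, $W_a=\sqrt aG_a\sqrt a$ and $W_b=\sqrt bG_b\sqrt b$. The equation reads $\sqrt a(W_aK+KW_b)\sqrt b=0$. The bracket is unchanged when multiplied by the support projection of $a$ on the left and that of $b$ on the right, so it vanishes. Pairing it with $K$ gives $\Tr(K^\dagger W_aK)+\Tr(KW_bK^\dagger)=0$. Both terms are nonnegative and $G_a$ is positive definite, so $\sqrt aK=0$. We conclude that
\[aGb=0\ .\]

Let $H_a=aG_aa$ and $H_b=bG_bb$, and define $\hat G_x=(G^{-1}-H_a-H_b)^{-1}$. This matrix is positive definite by~\eqref{eq:cav}. From $G_a^{-1}=G^{-1}-H_a$ we get $G_a=G+GH_aG_a$, and therefore $bG_aa=0$. It follows that $\hat G_x^{-1}G_aa=a-H_bG_aa=a$, that is, $\hat G_xa=G_aa$. In the same way, $\hat G_xb=G_bb$ and $aG_bb=0$. Hence
\[c_x\hat G_xc_x=(a-b)\hat G_x(a-b)=H_a+H_b\ .\]
This holds for every $x$, so $G$ and $(\hat G_x)$ solve~\eqref{eq:cav} for the family $c$. The lemma follows by uniqueness.
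\end{proof}

Finally, let $\Delta(z)=\min_{\mathcal D}F_z-F_z(c)$. By~\eqref{eq:der}, this function is locally Lipschitz on $(0,\infty)$. Fix $z_0$ and a minimizer $h^*$ at $z_0$. The function $F_z(h^*)-F_z(c)$ is at least $\Delta(z)$, with equality at $z_0$. By Lemma~\ref{lem:min} and~\eqref{eq:der}, its derivative at $z_0$ is zero. So $\Delta'$ vanishes wherever it exists, and $\Delta$ is constant. As $z\to\infty$, both $F_z(c)$ and $F_z(a,b)$ tend to zero, and $0\leq\min_{\mathcal D}F_z\leq F_z(a,b)$. Thus $\Delta=0$ and
\[F_z(c)=\min_{\mathcal D}F_z\leq F_z(a,b)\ .\]
This proves the first inequality in~\eqref{eq:two}, and with it Proposition~\ref{prop:tree}.\qed

\end{document}
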